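\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{example}[tw]{Example}

\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\QG}{\mathbb G}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cou}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cD}{\mathcal D}
\numberwithin{equation}{section}

\begin{document}

\title[L\'evy--Khintchine properties of universal quantum groups]{A complete classification of the L\'evy--Khintchine properties of universal compact quantum groups}
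\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which of the properties (GC), (NC) and (LK) hold for the universal unitary and orthogonal quantum groups $U_F^+$ and $O_F^+$, for every matrix $F$, and for the quantum automorphism group of every finite-dimensional C$^*$-algebra with a faithful state. With the two exceptions $SU(2)$ and $SO(3)$, property (LK) is equivalent to (GC), and holds precisely when the group of characters has abelian identity component. More strongly, we determine all values taken by the obstruction to the existence of a generating functional, separately for Gaussian and for purely non-Gaussian cocycles. In particular (NC) fails for every $U_F^+$ of size at least three and every $O_F^+$ of size at least four.
\end{abstract}

\maketitle

\section*{Introduction}

A L\'evy process on a compact quantum group is determined by its generating functional. In Sch\"urmann's theory \cite{Sch} such functionals are built in three steps: one chooses a representation, then a cocycle, and finally solves a coboundary equation. The last step can be obstructed, and this affects the quantum version of the L\'evy--Khintchine formula. A cocycle always splits into a Gaussian and a purely non-Gaussian part, but the two parts may carry non-zero obstructions which cancel. Following \cite{FGT}, one speaks of property (GC) if Gaussian cocycles are never obstructed, of (NC) if purely non-Gaussian cocycles are never obstructed, and of (LK) if every generating functional splits along with its cocycle. For instance, $SU_q(N)$ has (LK) \cite{FKLS}, and the quantum permutation groups have all three properties \cite{FKS}.

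Das, Franz, Kula and Skalski \cite{DFKS1} studied these properties for $U_F^+$ and $O_F^+$, where $F\in GL_d(\bc)$. They proved (GC) and (LK) for \emph{generic} $F$, that is when $Q=F^*F$ has simple eigenvalues. They also showed that all three properties fail for non-generic $U_F^+$, and for those $O_F^+$ for which $F$ contains an identity block of size at least three. The remaining orthogonal cases were left open. The abstract of \cite{DFKS1} also lists (NC) for generic $F$, although the theorems of that paper do not assert it.

In \cite{DFKS2} the same authors expressed the obstruction on $U_F^+$ by an explicit matrix, the \emph{defect}. Using an infinite-dimensional representation of $SU_q(2)$, they computed the second cohomology group of $U_F^+$, except when $Q$ has three eigenvalues in geometric progression. By polarisation their cocycles show that, outside this exception, (NC) fails for generic $U_F^+$ with $d\geq 3$. The missing cohomology group was found by homological methods in \cite{BFGKT}. The Gaussian functionals on $U_F^+$ and $O_F^+$ of Kac type were classified in \cite{FFS}.

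Here we settle all three properties for all $F$. We do the same for the third family of universal quantum groups, Wang's quantum automorphism groups $\Aut^+(B,\varphi)$, where $B=\bigoplus_I M_{n_I}(\bc)$ and $\varphi=\bigoplus_I\Tr(Q_I\,\cdot)$ is any faithful state. The answer, contained in Theorems \ref{thm:U}, \ref{thm:O} and \ref{thm:Aut}, is as follows.
\begin{itemize}
\item In all three families (GC) holds if and only if the group of characters has abelian identity component.
\item In all three families (LK) holds if and only if (GC) holds or the quantum group is one of the classical groups $SU(2)$, $SO(3)$.
\item Property (NC) holds for $U_F^+$ exactly when $d=1$, or $d=2$ and $Q$ is not scalar. It holds for $O_F^+$ exactly when $d\leq3$ and $O_F^+$ is neither $O_2^+$ nor $O_3^+$. It holds for $\Aut^+(B,\varphi)\neq SO(3)$ exactly when all noncommutative blocks have size two, non-scalar $Q_I$, and pairwise different values of $\Tr(Q_I^{-1})$.
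\end{itemize}

We obtain this from a more precise result. The defects always lie in a space $\fd$ of hermitian elements of a matrix Lie algebra $\fg$, cut out by trace conditions. We show that Gaussian cocycles produce exactly the hermitian part of $[\fg,\fg]$. We then show that, except for $SU(2)$ and $SO(3)$, \emph{every} element of $\fd$ is the defect of a purely non-Gaussian cocycle. This does not follow from a computation of cohomology. The defect is quadratic in the cocycle, so a priori its values form only a convex cone, and for $SU(2)$ the purely non-Gaussian cone is zero although $\fd$ is not.

Section \ref{sec:prel} reduces the problem to the computation of these cones. Sections \ref{sec:U} and \ref{sec:O} treat $U_F^+$ and $O_F^+$. There we use the representation of $SU_q(2)$ employed in \cite{DFKS2}, and a Fredholm index argument gives defects of both signs for all values of the parameters. For quantum automorphism groups, treated in Section \ref{sec:Aut}, one needs in addition representations which mix two matrix blocks, and we construct them by a recursive procedure. Section \ref{sec:rem} deals with free products.

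\section{Notations and preliminaries}\label{sec:prel}

Scalar products are linear in the second variable. A representation is a unital $^*$-representation on a Hilbert space. For a $^*$-invariant space $\mathfrak s$ of matrices, $\mathfrak s_h$ denotes its hermitian part. For matrices $X,Y$ with entries in a Hilbert space, $X^*Y$ is the scalar matrix with entries $\sum_p\la X_{pk},Y_{pl}\ra$.

\subsection{The three families}
Throughout, $Q=\diag(w_1,\dots,w_d)$ with all $w_k>0$, and we call the $w_k$ \emph{weights}. For a matrix $R$ of operators we put
\[ R^\sharp_{kl}=(w_l/w_k)^{1/2}R_{lk},\qquad \bar R_{kl}=R_{kl}^*. \]

\begin{example}[Universal unitary quantum groups \cite{VDW}]
Up to isomorphism we may assume that $F^*F=Q$. Then $\Pol(U_F^+)$ is the universal $^*$-algebra generated by the entries of a matrix $u$ subject to
\[ u^*u=I=uu^*,\qquad Q\bar uQ^{-1}u^t=I=u^tQ\bar uQ^{-1}. \]
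Its representations $\rho$ correspond to the matrices $R=\rho(u)$ for which $R$ and $R^\sharp$ are unitary.
\end{example}

\begin{example}[Universal orthogonal quantum groups \cite{Ban96}]\label{ex:O}
Let $F\bar F=\sigma I$ with $\sigma=\pm1$. Then $\Pol(O_F^+)$ is the quotient of $\Pol(U_F^+)$ by the relation $uF=F\bar u$. We use the normal form of $F$ recalled in \cite[Section 1.1]{DFKS1}. There is an involution $k\mapsto\hat k$ of the indices such that the only non-zero entries of $F$ are real numbers $F_{k\hat k}=f_k$, with $f_kf_{\hat k}=\sigma$. Thus $w_k=f_k^{-2}=w_{\hat k}^{-1}$. On $\ker(Q-I)$ the matrix $F$ is the identity if $\sigma=1$, and the standard symplectic matrix if $\sigma=-1$. Put
\[ \theta(X)_{kl}=\frac{f_l}{f_k}X_{\hat l\hat k},\qquad\text{so that}\qquad \theta^2(X)_{kl}=\frac{w_k}{w_l}X_{kl}. \]
The relation $uF=F\bar u$ reads $u^*=\theta(u)$. As an algebra, $\Pol(O_F^+)$ is therefore presented by the generators $u_{kl}$ and the relations $\theta(u)u=I=u\theta(u)$. The case $d=2$, $\sigma=-1$, $Q=I$ is $SU(2)$.
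\end{example}

\begin{example}[Quantum automorphism groups \cite{Wa98,Ban02}]\label{ex:Aut}
Partition $\{1,\dots,d\}$ into \emph{blocks} $I,J,\dots$, let $B\subset M_d(\bc)$ be the algebra of block-diagonal matrices, and let $\varphi=\Tr(Q\,\cdot)$ be a state on $B$. Then $A=\Pol(\Aut^+(B,\varphi))$ is the universal $^*$-algebra with a unital $^*$-homomorphism $\beta:B\to B\ot A$ such that $(\varphi\ot\id)\beta=\varphi(\cdot)1$, and such that the matrix $u$ of $\beta$ in an orthonormal basis of $L^2(B,\varphi)$ is unitary.

As an algebra, $A$ is generated by the coefficients of $\beta$, since their span is $^*$-invariant. The relations say that $\beta$ is unital, multiplicative and $\varphi$-preserving (which implies $u^*u=I$), and that $uu^*=I$.
\end{example}

In each case the counit is given by $\Cou(u)=I$, and representations separate the points of the algebra.

We shall need one infinite-dimensional representation. For real $q$ with $0<|q|<1$ define operators on $\ell^2(\bn_0)$ by $\alpha h_n=(1-q^{2n})^{1/2}h_{n-1}$ and $\gamma h_n=q^nh_n$, and let
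\[ R^q=\begin{pmatrix}\alpha&-q\gamma\\ \gamma&\alpha^*\end{pmatrix}. \]
This is the standard representation of $SU_q(2)$. If $w_c/w_a=q^2$, we write $R^q_{ac}$ for the matrix equal to $R^q$ on the ordered pair of indices $(a,c)$ and to the identity on the other indices. Both $R^q_{ac}$ and $(R^q_{ac})^\sharp$ are unitary, and they coincide if $q<0$. Note that
\begin{equation}\label{eq:pure}
R^q_{ac}(e_a\ot h_0)=e_c\ot h_0.
\end{equation}

\subsection{Properties (GC), (NC) and (LK)}\label{ss:T}
Let $A$ be one of the algebras above, or a free product of such, and let $\rho$ be a representation of $A$ on $H$. A \emph{cocycle} for $\rho$ is a linear map $\eta:A\to H$ with $\eta(ab)=\rho(a)\eta(b)+\eta(a)\Cou(b)$. It \emph{admits a generating functional} if there is a linear functional $\psi$ with
\[ \psi(ab)=\psi(a)\Cou(b)+\Cou(a)\psi(b)+\la\eta(a^*),\eta(b)\ra,\qquad a,b\in A. \]
One can then choose $\psi$ hermitian. The hermitian functionals arising in this way are exactly the generating functionals. Each of them comes from a cocycle with dense range, unique up to unitary equivalence \cite{Sch}.

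Let $H_G=\{h\in H:\rho(a)h=\Cou(a)h\text{ for all }a\}$. The cocycle is \emph{Gaussian} if $H_G=H$ and \emph{purely non-Gaussian} if $H_G=\{0\}$. In general $\eta=\eta_G\oplus\eta_N$ according to $H=H_G\oplus H_G^\perp$.

\begin{deft}
Property (GC), respectively (NC), holds if every Gaussian, respectively purely non-Gaussian, cocycle admits a generating functional. Property (LK) holds if, for the cocycle $\eta$ of every generating functional, both $\eta_G$ and $\eta_N$ admit generating functionals.
\end{deft}

We verify such conditions by the usual device of triangular matrices. Put
\[ T(a)=\begin{pmatrix}\Cou(a)&\la\eta(a^*),\cdot\,\ra&\psi(a)\\0&\rho(a)&\eta(a)\\0&0&\Cou(a)\end{pmatrix}. \]
The cocycle identity says that the lower right $2\times2$ part of $T$ is a unital homomorphism. Given this, the identity for $\psi$ says that $T$ is one. So it suffices to choose $\eta$, and then $\psi$, on algebra generators in such a way that the relations are respected. Moreover, a block triangular operator with invertible diagonal is invertible. Hence \emph{of two matrix relations $yx=I=xy$ only one has to be checked}.

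\subsection{Defect maps}
A \emph{defect map} assigns to each cocycle $\eta$ an element $\Delta(\eta)$ of a real vector space. It is required to be invariant under unitary equivalence, additive under direct sums and homogeneous of degree two, and to vanish exactly when $\eta$ admits a generating functional. We denote by $\cD$, $\cD_G$ and $\cD_N$ the sets of defects of all, of Gaussian, and of purely non-Gaussian cocycles. These are convex cones, and $\cD=\cD_G+\cD_N$. In particular
\begin{equation}\label{eq:absorb}
\cD_G\subset\cD_N\quad\Longrightarrow\quad\cD_N=\cD.
\end{equation}
The next lemma formalises the cancellation argument of \cite{FGT} and \cite{DFKS1}.

\begin{lem}\label{lem:cones}
Properties {\rm(GC)}, {\rm(NC)} and {\rm(LK)} are equivalent, respectively, to $\cD_G=\{0\}$, to $\cD_N=\{0\}$ and to $\cD_G\cap(-\cD_N)=\{0\}$.
\end{lem}

\begin{proof}
The first two statements are clear. If $\eta$ is the cocycle of a generating functional, then $\Delta(\eta_G)=-\Delta(\eta_N)$ belongs to the intersection. So (LK) holds if the intersection is zero.

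Conversely, let $\eta_1$ be Gaussian and $\eta_2$ purely non-Gaussian, with $\Delta(\eta_1)=-\Delta(\eta_2)\neq0$. Then $\eta=\eta_1\oplus\eta_2$ admits a generating functional $\psi$. The closure of $\eta(A)$ reduces the representation, so its projection commutes with the projection onto $H_G$. The Gaussian part of the cocycle of $\psi$ is therefore $\eta_1$, which admits no generating functional.
\end{proof}

We also record an elementary fact. For a $^*$-invariant space $\mathfrak s$ of matrices,
\begin{equation}\label{eq:comm}
\Big\{\sum_{s=1}^r[V_s^*,V_s]:\ r\in\bn,\ V_s\in\mathfrak s\Big\}=[\mathfrak s,\mathfrak s]_h.
\end{equation}
Indeed, $[V^*,V]=2i[X,Y]$ for $V=X+iY$ with $X,Y\in\mathfrak s_h$. The set of these elements is invariant under real scalars and spans $[\mathfrak s,\mathfrak s]_h$.

The two exceptions in our results come from the following observation of Skeide (see the proof of \cite[Proposition 4.4]{FGT}). We include a proof for the defect maps constructed below, all of which are given by formula \eqref{eq:defect}.

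\begin{lem}\label{lem:classical}
If $A$ is commutative, then $\cD_N=\{0\}$.
\end{lem}

\begin{proof}
Let $\eta$ be purely non-Gaussian and let $x=\sum_{k,l}(u_{kl}-\delta_{kl})^*(u_{kl}-\delta_{kl})$. Then $\rho(x)$ is injective. Its spectral projections $P_n$ for $[1/n,\infty)$ thus increase to the identity, and they commute with $\rho(A)$. For $a\in\ker\Cou$ we have $\rho(x)\eta(a)=\eta(xa)=\rho(a)\eta(x)$. Hence $P_n\eta=(\rho(\cdot)-\Cou(\cdot))v_n$ with $v_n=\rho(x)^{-1}P_n\eta(x)$. This cocycle admits the generating functional $\la v_n,(\rho(\cdot)-\Cou(\cdot))v_n\ra$. By \eqref{eq:defect}, $\Delta(\eta)=\lim_n\Delta(P_n\eta)=0$.
\end{proof}

\section{The universal unitary quantum groups $U_F^+$}\label{sec:U}

In this section
\[ \fg=\{X\in M_d(\bc):XQ=QX\},\qquad \fd=\{D\in\fg_h:\Tr(DQ)=\Tr(DQ^{-1})=0\}. \]
For $V\in M_d(H)$ define a matrix $\Delta(V)\in\fg_h$ by $\Delta(V)_{kl}=0$ if $w_k\neq w_l$, and
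\begin{equation}\label{eq:defect}
\Delta(V)_{kl}=\sum_p\la V_{pk},V_{pl}\ra-\sum_p\frac{w_k}{w_p}\la V_{lp},V_{kp}\ra\qquad\text{if }w_k=w_l.
\end{equation}
The following proposition is contained in \cite{DFKS2}. We recall the proof, as its formulas are used again later.

\begin{prop}\label{prop:U}
Let $\rho$ be a representation of $\Pol(U_F^+)$ on $H$ and let $R=\rho(u)$. Cocycles correspond, through $V=\eta(u)$, to the solutions of
\begin{equation}\label{eq:C}
\sum_pR_{pk}^*V_{pl}=\sum_p\frac{w_k}{w_p}R_{lp}^*V_{kp},\qquad k,l=1,\dots,d.
\end{equation}
The assignment $\eta\mapsto\Delta(V)$ is a defect map with values in $\fd$.
\end{prop}

\begin{proof}
We only need the relations $u^*u=I$ and $Q\bar uQ^{-1}u^t=I$. For $\eta$ they say that each side of \eqref{eq:C} equals $-\eta(u_{lk}^*)$. For $\psi$ they read
\begin{align*}
\psi(u_{kl})+\psi(u_{lk}^*)&=-\sum_p\la V_{pk},V_{pl}\ra,\\
\psi(u_{kl})+\frac{w_l}{w_k}\psi(u_{lk}^*)&=-\sum_p\frac{w_l}{w_p}\la V_{lp},V_{kp}\ra.
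\end{align*}
This system is always solvable if $w_k\neq w_l$. If $w_k=w_l$, it is solvable exactly when $\Delta(V)_{kl}=0$.

The equality $\Tr(\Delta(V)Q^{-1})=0$ is immediate from \eqref{eq:defect}. Let $\xi_{kl}$ be the common value of the two sides of \eqref{eq:C}. Unitarity of $R$ and of $R^\sharp$ gives
\begin{equation}\label{eq:norms}
\sum_k\|\xi_{kl}\|^2=\sum_p\|V_{pl}\|^2,\qquad\sum_lw_l\|\xi_{kl}\|^2=\sum_p\frac{w_k^2}{w_p}\|V_{kp}\|^2.
\end{equation}
So both terms of $\Tr(\Delta(V)Q)$ equal $\sum_{k,l}w_l\|\xi_{kl}\|^2$, and they cancel.
\end{proof}

\begin{lem}\label{lem:index}
If $\lambda>1>\mu>0$, then both $(R^q)^*-\diag(\lambda,\mu)$ and $\overline{R^q}-\diag(\lambda,\mu)$ have non-zero kernel.
\end{lem}

\begin{proof}
Let $S$ be the unilateral shift. Since $\gamma$ and $\alpha^*-S$ are compact, both operators are compact perturbations of $\diag(S-\lambda,S^*-\mu)$. The first entry is invertible and the second is Fredholm of index $1$.
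\end{proof}

\begin{tw}\label{thm:U}
For every $F\in GL_d(\bc)$ the quantum group $U_F^+$ satisfies
\[ \cD_G=[\fg,\fg]_h,\qquad\cD_N=\cD=\fd. \]
Consequently {\rm(GC)} and {\rm(LK)} are both equivalent to $Q$ having simple eigenvalues, and {\rm(NC)} holds if and only if $d=1$, or $d=2$ and $Q$ is not scalar.
\end{tw}

\begin{proof}
For $R=\pm I$ the solutions of \eqref{eq:C} are the finite sums $V=\sum_sV_s\ot h_s$ with $V_s\in\fg$ and orthonormal $h_s$. For these, $\Delta(V)=\sum_s[V_s^*,V_s]$. By \eqref{eq:comm}, $\cD_G=[\fg,\fg]_h\subset\cD_N$. In view of \eqref{eq:absorb} it remains to prove $\cD=\fd$.

Take indices with $w_a>w_b>w_c$. Let $R=R^q_{ac}$ with $q^2=w_c/w_a$, and let $\lambda=w_a/w_b$, $\mu=w_c/w_b$. By Lemma \ref{lem:index} there are non-zero vectors $\zeta=(\zeta_a,\zeta_c)$ and $\zeta'=(\zeta'_a,\zeta'_c)$ with
\[ (R^q)^*\zeta=\diag(\lambda,\mu)\zeta,\qquad\overline{R^q}\zeta'=\diag(\lambda,\mu)\zeta'. \]
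Define $V$ and $V'$ by $V_{pb}=\zeta_p$ and $V'_{bp}=w_p\zeta'_p$ for $p\in\{a,c\}$, all other entries being zero. For $V$, equation \eqref{eq:C} is the equation for $\zeta$ when $l=b$ and $k\in\{a,c\}$. For $V'$ it is the equation for $\zeta'$ when $k=b$ and $l\in\{a,c\}$. In all other cases it reads $0=0$. Both defects are diagonal and supported on $\{a,b,c\}$, and $\Delta(V)_{bb}>0>\Delta(V')_{bb}$. The diagonal elements of $\fd$ supported on $\{a,b,c\}$ form a line, so this whole line lies in $\cD$.

Let $q_1>\dots>q_n$ be the distinct eigenvalues of $Q$. Taking traces over the eigenspaces identifies $\fd/[\fg,\fg]_h$ with
\[ \Big\{t\in\br^n:\sum_it_iq_i=\sum_it_iq_i^{-1}=0\Big\}. \]
This space has dimension $\max(n-2,0)$, and each of its non-zero elements has at least three non-zero coordinates. The lines given by triples of consecutive eigenvalues are therefore independent and span it. Thus $\cD=\fd$.

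The consequences follow from Lemma \ref{lem:cones}, since $\fd=\{0\}$ exactly when $\fg$ is abelian and $n\leq2$.
\end{proof}

The assertions about (GC) and (LK) in this theorem are those of \cite{DFKS1}. The new part is the equality $\cD_N=\fd$ for all $F$.

\section{The universal orthogonal quantum groups $O_F^+$}\label{sec:O}

We keep the notation of Example \ref{ex:O}. The map $\theta$ is an anti-automorphism of $M_d(\bc)$. It commutes with the map $E$ which deletes the entries with $w_k\neq w_l$. On the range of $E$ it is involutive and commutes with the adjoint. In this section
\[ \fg=\{X:\theta(X)=-X\},\qquad\fp=\{X:\theta(X)=X\},\qquad\fd=\{D\in\fg_h:\Tr(DQ)=0\}. \]
The elements of $\fg$ and $\fp$ are fixed by $\theta^2$, so they commute with $Q$, and both spaces are $^*$-invariant. If $m_w=\dim\ker(Q-w)$, then
\[ \fg\cong\fg_1\oplus\bigoplus_{w>1}gl(m_w). \]
Here $X\in gl(m_w)$ is embedded as $X-\theta(X)$, and $\fg_1$ is the orthogonal ($\sigma=1$) or symplectic ($\sigma=-1$) Lie algebra of $\ker(Q-I)$.

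\begin{prop}\label{prop:O}
Let $\rho$ be a representation of $\Pol(O_F^+)$ on $H$ and let $R=\rho(u)$. Cocycles correspond, through $V=\eta(u)$, to the solutions of
\begin{equation}\label{eq:CO}
R^*V=-\theta(V).
\end{equation}
Formula \eqref{eq:defect} defines a defect map with values in $\fd$, and $\Delta(V)=(\id-\theta)E(V^*V)$.
\end{prop}

\begin{proof}
We only need the relation $\theta(u)u=I$. For $\eta$ it gives \eqref{eq:CO}, and for $L=\psi(u)$ it gives
\[ L+\theta(L)=-V^*V. \]
On $\ker E$ the map $\id-\theta^2$ is invertible, hence so is $\id+\theta$. On the range of $E$ we have $\theta^2=\id$, so there the range of $\id+\theta$ is the kernel of $\id-\theta$. Thus a solution $L$ exists if and only if $(\id-\theta)E(V^*V)=0$.

Since $R$ is unitary, \eqref{eq:CO} implies $V^*V=\theta(V)^*\theta(V)$. Therefore
\[ \theta(V^*V)_{kl}=\frac{f_l}{f_k}\sum_p\frac{f_{\hat l}f_{\hat k}}{f_{\hat p}^2}\la V_{lp},V_{kp}\ra=\sum_p\frac{w_k}{w_p}\la V_{lp},V_{kp}\ra. \]
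This shows that $(\id-\theta)E(V^*V)=\Delta(V)$, and in particular that $\Delta(V)\in\fg_h$. The trace condition follows from Proposition \ref{prop:U}, applied to the lift of $\eta$ to $\Pol(U_F^+)$.
\end{proof}

\begin{tw}\label{thm:O}
Let $F\in GL_d(\bc)$ satisfy $F\bar F=\sigma I$, $\sigma=\pm1$. Then $O_F^+$ satisfies $\cD_G=[\fg,\fg]_h$ and $\cD=\fd$. Moreover $\cD_N=\fd$, except for $SU(2)$, where $\cD_N=\{0\}$. Consequently:
\begin{itemize}
\item[(i)] {\rm(GC)} holds if and only if all eigenvalues of $Q$ other than $1$ are simple, and $m_1\leq2$ if $\sigma=1$, or $m_1=0$ if $\sigma=-1$;
\item[(ii)] {\rm(LK)} holds if and only if {\rm(GC)} holds or $O_F^+=SU(2)$;
\item[(iii)] {\rm(NC)} holds if and only if $d\leq3$ and $O_F^+$ is neither $O_2^+$ nor $O_3^+$.
\end{itemize}
\end{tw}

\begin{proof}
\textbf{Gaussian cocycles.} For $R=I$ the solutions of \eqref{eq:CO} form $\fg\ot H$, so $\cD_G=[\fg,\fg]_h$ by \eqref{eq:comm}. For $SU(2)$ this is all of $\fd$, and $\cD_N=\{0\}$ by Lemma \ref{lem:classical}. From now on we exclude $SU(2)$.

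\medskip
\textbf{Non-trivial characters.} We claim that $\cD_N$ contains the space
\[ \mathfrak k=\Big(\fg_1\oplus\bigoplus_{w>1}sl(m_w)\Big)_h\ \supset\ [\fg,\fg]_h. \]
For $R=-I$ the solutions of \eqref{eq:CO} form $\fp\ot H$, so $[\fp,\fp]_h\subset\cD_N$. For $X,Y\in gl(m_w)$ with $w>1$ we have
\[ [X+\theta(X),Y+\theta(Y)]=[X,Y]-\theta([X,Y]), \]
so $[\fp,\fp]$ contains each $sl(m_w)$.

Let $\fp_1$ be the part of $\fp$ supported on $\ker(Q-I)$. If $\sigma=1$, it consists of the symmetric matrices, and $[e_{kk},e_{kl}+e_{lk}]=e_{kl}-e_{lk}$ gives $[\fp_1,\fp_1]=\fg_1$. If $\sigma=-1$ and $m_1\geq4$, then $\fp_1$ contains all block matrices $\diag(X,X^t)$. So the ideal $[\fp_1,\fp_1]$ of the simple Lie algebra $\fg_1$ is non-zero, and again equals $\fg_1$.

If $\sigma=-1$ and $m_1=2$, then $d>2$. In this case let $R$ be $1$ on $\ker(Q-I)$ and $-1$ on its complement. This defines a character different from $\Cou$, for which every $V\in\fg_1$ solves \eqref{eq:CO}. Since $[\fg_1,\fg_1]=\fg_1$, the claim follows. By \eqref{eq:absorb}, $\cD_N=\cD$.

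\medskip
\textbf{Infinite-dimensional representations.} Let $t_w(D)$ be the trace of $D$ over $\ker(Q-w)$. These numbers identify $\fd/\mathfrak k$ with
\[ \Big\{(t_w)_{w>1}:\sum_{w>1}t_w(w-w^{-1})=0\Big\}, \]
where $w$ runs through eigenvalues of $Q$. Let $w_a$ be the largest weight and suppose that $w_a>w_b>1$. To prove $\cD=\fd$ it suffices to find, for each such $b$, defects with $t_{w_b}$ of either sign and $t_w=0$ for all $w>1$ other than $w_a$ and $w_b$.

Put $q=-f_a/f_{\hat a}$, so that $q^2=w_{\hat a}/w_a<1$. The unitary $R=R^q_{a\hat a}$ satisfies $R^*=\theta(R)$, and so defines a representation of $\Pol(O_F^+)$. Let $k$ be $b$ or $\hat b$. Then $w_a>w_k>w_{\hat a}$, and Lemma \ref{lem:index} provides $\zeta=(\zeta_a,\zeta_{\hat a})\neq0$ with
\[ (R^q)^*\zeta=\diag(w_a/w_k,\,w_{\hat a}/w_k)\zeta. \]
Let $X$ be the matrix with $X_{pk}=\zeta_p$ for $p\in\{a,\hat a\}$ and all other entries zero. The equation for $\zeta$ says that $R^*X=\theta^2(X)$. The matrix $\theta(X)$ is supported in row $\hat k$, so $R^*\theta(X)=\theta(X)$. Hence $V=X-\theta(X)$ satisfies
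\[ R^*V=\theta^2(X)-\theta(X)=-\theta(V). \]
The non-zero columns of $V$ have indices among $k,a,\hat a$, and these have distinct weights. So $E(V^*V)$ is diagonal, is supported on these three indices, and has $(k,k)$-entry $\|\zeta\|^2$. By Proposition \ref{prop:O}, $\Delta(V)$ is diagonal and supported on $\{a,\hat a,b,\hat b\}$, with
\[ \Delta(V)_{kk}=\|\zeta\|^2=-\Delta(V)_{\hat k\hat k}. \]
The choices $k=b$ and $k=\hat b$ give the two signs of $t_{w_b}$.

\medskip
\textbf{Consequences.} The condition in (i) says that $\fg$ is abelian. So (i) and (ii) follow from Lemma \ref{lem:cones}. If $Q=I$, then $\fd=\fg_h$, which vanishes only for $d=1$. If $Q\neq I$, then $\dim_\br\fd=\dim_\bc\fg-1$, which vanishes exactly for $d\in\{2,3\}$. The quantum groups with $Q=I$ and $d\in\{2,3\}$ are $SU(2)$, $O_2^+$ and $O_3^+$. This gives (iii).
\end{proof}

\section{Quantum automorphism groups}\label{sec:Aut}

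Let $A=\Pol(\Aut^+(B,\varphi))$ be as in Example \ref{ex:Aut}. For $D\in B$ we write $D_I$ for its component in the block $I$. We call $I$ \emph{tracial} if $Q_I$ is scalar, and we put $\delta_I=\Tr(Q_I^{-1})$. In this section $\fg=\{X\in B:XQ=QX\}$ and
\[ \fd=\Big\{D\in\fg_h:\ \Tr(D_IQ_I^{-1})=0\text{ for all }I,\quad\sum_{I:\,\delta_I=\delta}\Tr(D_IQ_I)=0\text{ for all }\delta\Big\}. \]

\subsection{Representations and cocycles}
For a representation $\rho$ we put $\beta_\rho=(\id\ot\rho)\beta$. The following description is an instance of the biunitarity condition familiar from Ocneanu's theory of connections.

\begin{prop}\label{prop:reps}
The representations of $A$ on $H$ are exactly those given by
\[ \beta_\rho(e_{km})=\sum_J\sum_{l,n\in J}e_{ln}\ot R_{lk}R_{nm}^*, \]
where $H_{IJ}$ are Hilbert spaces and $R_{lk}:H_{IJ}\to H$, for $k\in I$ and $l\in J$, are operators such that all the maps
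\[ R:\bigoplus_I\bc^I\ot H_{IJ}\to\bc^J\ot H,\qquad R^\sharp:\bigoplus_J\bc^J\ot H_{IJ}\to\bc^I\ot H \]
are unitary. Moreover $H_{IJ}=\{0\}$ unless $\delta_I=\delta_J$.
\end{prop}

\begin{proof}
Every representation of $B$ is a sum of multiples of the $\bc^I$. So the displayed formula, with $R$ unitary, gives all unital $^*$-homomorphisms $B\to B\ot B(H)$. Invariance of $\varphi$ means that $R^\sharp(R^\sharp)^*$ is the identity.

It remains to examine the isometry $\rho(u):b\ot h\mapsto\beta_\rho(b)(1\ot h)$ of $L^2(B,\varphi)\ot H$. For $X\in B\ot H$ put $\xi_{kl}=\sum_pR_{pk}^*X_{pl}$. The map $X\mapsto(w_l^{1/2}\xi_{kl})_{k,l}$ is unitary. For $k,m$ in the same block we have
\begin{equation}\label{eq:slice}
(\varphi\ot\id)(\beta_\rho(e_{mk})X)=\sum_lw_lR_{lm}\xi_{kl}=w_m^{1/2}\sum_lR^\sharp_{ml}\big(w_l^{1/2}\xi_{kl}\big).
\end{equation}
After division by $w_m^{1/2}$, this is the coefficient of $\rho(u)^*X$ at the orthonormal basis vector $w_m^{-1/2}e_{km}$. Thus $\rho(u)$ is unitary if and only if all the maps $R^\sharp$ are.

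Finally, consider the operator $\sum_{k\in I,l\in J}w_k^{-1}R_{lk}^*R_{lk}$ on $H_{IJ}$. It equals $\delta_I$ because $R$ is isometric, and $\delta_J$ because $R^\sharp$ is isometric.
\end{proof}

With this notation \eqref{eq:C} and \eqref{eq:defect} make sense for block-diagonal matrices $X\in B\ot H$. For $k\in I$ and $l\in J$, the left sum in \eqref{eq:C} runs over $J$, the right sum runs over $I$, and both lie in $H_{IJ}$.

\begin{prop}\label{prop:Aut}
The cocycles for $\rho$ are exactly those determined by
\[ (\id\ot\eta)\beta(b)=\beta_\rho(b)X-Xb,\qquad b\in B, \]
where $X\in B\ot H$ solves \eqref{eq:C}. The matrix $\Delta(X)$ depends only on $\eta$, and defines a defect map with values in $\fd$. If $\xi_{kl}$ is the common value of the two sides of \eqref{eq:C}, then
\begin{equation}\label{eq:flux}
\Tr(\Delta(X)_JQ_J)=\sum_{k\notin J,\,l\in J}w_l\|\xi_{kl}\|^2-\sum_{k\in J,\,l\notin J}w_l\|\xi_{kl}\|^2.
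\end{equation}
\end{prop}

\begin{proof}
By Example \ref{ex:Aut} and Subsection \ref{ss:T}, cocycles correspond to the linear maps $\tilde\eta=(\id\ot\eta)\beta:B\to B\ot H$ with
\[ \tilde\eta(ab)=\beta_\rho(a)\tilde\eta(b)+\tilde\eta(a)b,\qquad(\varphi\ot\id)\tilde\eta=0. \]
Derivations of $B$ into bimodules are inner. So the first condition means that $\tilde\eta(b)=\beta_\rho(b)X-Xb$ for some $X$. The second then says that \eqref{eq:slice} equals $w_kX_{km}$. Inverting $R^\sharp$ turns this into \eqref{eq:C}.

In the same way, the functionals $\psi$ for $\eta$ correspond to the linear maps $\tilde\psi:B\to B$ with
\[ \tilde\psi(ab)=\tilde\psi(a)b+a\tilde\psi(b)+\tilde\eta(a^*)^*\tilde\eta(b),\qquad\varphi\circ\tilde\psi=0. \]
The first equation is solved by the map of Lindblad type (compare \cite{CE})
\[ \Lambda(b)=X^*\beta_\rho(b)X-X^*Xb. \]
Its general solution is $\Lambda+[z,\cdot\,]$ with $z\in B$. The functionals $\varphi([z,\cdot\,])=\Tr([Q,z]\,\cdot)$ are precisely those vanishing on $\fg$. So the restriction of $\varphi\circ\Lambda$ to $\fg$ depends only on $\eta$, and vanishes if and only if $\eta$ admits a generating functional. For $k,l$ in one block with $w_k=w_l$, unitarity of $R^\sharp$ and \eqref{eq:C} give
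\[ \varphi(\Lambda(e_{lk}))=\sum_nw_n\la\xi_{ln},\xi_{kn}\ra-w_k(X^*X)_{kl}=-w_k\Delta(X)_{kl}. \]
Thus $\Delta$ is a defect map.

The equality $\Tr(\Delta(X)_IQ_I^{-1})=0$ is immediate from \eqref{eq:defect}. Formulas \eqref{eq:norms} remain valid and yield \eqref{eq:flux}. Since $\xi_{kl}=0$ for $k\in I$, $l\in J$ with $\delta_I\neq\delta_J$, summing \eqref{eq:flux} gives the remaining conditions defining $\fd$.
\end{proof}

\subsection{Representations mixing two blocks}
By \eqref{eq:flux}, a defect with $\Tr(D_JQ_J)\neq0$ requires a representation with $H_{IJ}\neq\{0\}$ or $H_{JI}\neq\{0\}$ for some $I\neq J$. We shall prescribe this part of the representation first, and then complete it inside each block.

For the next two lemmas fix a finite set $I$ with weights. An isometry $R:\bc^I\ot H'\to\bc^I\ot H$ is called \emph{symmetric} if $R^\sharp=R$. Let $H$ be separable and infinite-dimensional, let $(b_k)_{k\in I}$ be orthonormal vectors in $H$, and let
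\[ x=\sum_{k\in I}y_k\,e_k\ot b_k,\qquad y_k\in\br,\quad\sum_ky_k^2=1. \]

\begin{lem}\label{lem:complete}
There is a symmetric isometry $R:\bc^I\ot H'\to\bc^I\ot H$ with range $x^\perp$.
\end{lem}

\begin{proof}
Call $f\in M_I(H)$ a \emph{cell} if $f_{kl}=(w_l/w_k)^{1/2}f_{lk}$ for all $k,l$. We need a family of cells whose columns together form an orthonormal basis of $x^\perp$. We can then let $H'$ have this family as an orthonormal basis, and put $R_{lk}f=f_{lk}$.

Write $I=\{1,\dots,n\}$ with $w_1\geq\dots\geq w_n$. Extend $(b_k)$ to an orthonormal basis of $H$, whose elements we call \emph{letters}. Split the added letters into two infinite sets. The first supplies the `new' letters below, and the second is kept in reserve.

A \emph{task} is a pair $(j,c)$, where $c=\sum_{l\geq j}z_l\,e_l\ot a_l$ is a unit vector with real $z_l$ and letters $a_l$. To carry it out, choose new letters $a'_l$ for $l\neq j$. Put $t_l=(w_l/w_j)^{1/2}z_l\in[-1,1]$ for $l>j$, and $t_l=0$ for $l<j$. Form the matrix whose $j$-th column is $c$ and whose $l$-th column, for $l\neq j$, is
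\[ t_l\,e_j\ot a_l+(1-t_l^2)^{1/2}\,e_l\ot a_l'. \]
This matrix is a cell. For each $l$ with $t_l\neq0$ create the further task
\[ \big(j,\ (1-t_l^2)^{1/2}\,e_j\ot a_l-t_l\,e_l\ot a'_l\big). \]
Its vector and the $l$-th column above form an orthonormal basis of the plane spanned by $e_j\ot a_l$ and $e_l\ot a'_l$. If $t_l=0$, the $l$-th column spans the line $\bc\,e_l\ot a_l'$.

Let $K$ be the span of the vectors $e_k\ot b_k$. Choose successively real unit vectors $c_{n-1},\dots,c_1\in K$ such that $c_j$ lies in the span of the $e_l\ot b_l$ with $l\geq j$, and is orthogonal to $x,c_{j+1},\dots,c_{n-1}$. This is possible by counting dimensions. Start with the tasks $(j,c_j)$ and carry out all tasks, generation by generation.

The space $K$ and the planes and lines which appear are spanned by disjoint sets of tensors $e_k\ot a$, with $a$ a letter. Indeed, $b_l$ occurs as $e_l\ot b_l$ in $K$, and as $e_j\ot b_l$, $j<l$, only in a plane created by the task $(j,c_j)$. A letter $a'_l$ occurs as $e_l\ot a'_l$ when it is chosen. It occurs at most once more, as $e_j\ot a'_l$ with $j\neq l$, in the plane created by the corresponding further task. So $x$ and the columns of our cells form an orthonormal basis of the sum of these subspaces.

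For each $k$, the letters $a$ for which $e_k\ot a$ has not been used form a countably infinite set $\{a^k_1,a^k_2,\dots\}$, because of the reserve. Adding the cells $\diag(a^1_r,\dots,a^n_r)$, $r\in\bn$, completes the family.
\end{proof}

\begin{lem}\label{lem:vector}
Assume that the weights on $I$ are not all equal. Let $o\in I$ have maximal weight, and suppose that $y_o=0$. Then in Lemma \ref{lem:complete} one can arrange that $R_{ok}=R_{ko}=0$ for $k\neq o$, and that there is $\zeta\in\bc^I\ot H$ with
\begin{equation}\label{eq:zeta}
\la x,\zeta\ra=1,\qquad(R^*\zeta)_k=\frac{w_k}{w_o}R_{oo}^*\zeta_k,\quad k\in I.
\end{equation}
In this case both $\sum_pe_{po}\ot\zeta_p$ and $\sum_p(w_p/w_o)^{1/2}e_{op}\ot\zeta_p$ satisfy \eqref{eq:C} for $k,l\in I$.
\end{lem}

\begin{proof}
Put $I_0=I\setminus\{o\}$ and $g_k=w_k/w_o$. Split $I_0$ into $M=\{k\in I_0:g_k=1\}$ and $N=\{k\in I_0:g_k<1\}$, and fix $n\in N$. Write $H=H_0\oplus\bigoplus_{k\in I_0}\ell^2(\bn_0)$, where $H_0$ is infinite-dimensional and contains all $b_k$. Let $h^k$ be the vector $h_0$ of the $k$-th copy of $\ell^2(\bn_0)$.

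On $H_0$ apply Lemma \ref{lem:complete} to the set $I_0$. On the $k$-th copy take the identity if $k\in N$, and $R^q_{kn}$ with $q=-(w_n/w_k)^{1/2}$ if $k\in M$. The direct sum is a symmetric isometry $R_0:\bc^{I_0}\ot H'\to\bc^{I_0}\ot H$ with range $x^\perp$. For $k\in N$ define $\nu_k\geq0$ by
\[ (1-g_k^2)\nu_k^2=g_k^2\Big(y_k^2+\delta_{kn}\sum_{m\in M}y_m^2\Big), \]
and set
\[ \zeta=x+\sum_{k\in M}y_k\,e_n\ot h^k+\sum_{k\in N}\nu_k\,e_k\ot h^k. \]
By \eqref{eq:pure},
\[ R_0^*\zeta=\sum_{k\in M}y_k\,e_k\ot h^k+\sum_{k\in N}\nu_k\,e_k\ot h^k. \]
The components of $\zeta$ are mutually orthogonal, as are those of $R_0^*\zeta$. By the choice of $\nu_k$ we have $\|(R_0^*\zeta)_k\|=g_k\|\zeta_k\|$ for all $k\in I_0$. Both $H$ and $H'$ are separable and infinite-dimensional, so there is a unitary $Z:H'\to H$ with $Z(R_0^*\zeta)_k=g_k\zeta_k$. Then $R=Z\oplus R_0$, with $R_{oo}=Z$, satisfies \eqref{eq:zeta}.

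For the first matrix in the last assertion, \eqref{eq:C} is \eqref{eq:zeta} if $l=o$, and reads $0=0$ otherwise. For the second, both sides vanish if $k\neq o$. If $k=o$, the left side is $g_l^{1/2}R_{oo}^*\zeta_l$, and by symmetry of $R$ the right side is $g_l^{-1/2}(R^*\zeta)_l$. These agree by \eqref{eq:zeta}.
\end{proof}

\begin{prop}\label{prop:link}
Let $I\neq J$ be non-tracial blocks with $\delta_I=\delta_J$. There is a cocycle whose defect $D$ is supported on these two blocks and satisfies $\Tr(D_JQ_J)>0$.
\end{prop}

\begin{proof}
Let $o\in I$ and $o'\in J$ have maximal weight in their blocks. Write $\delta=\delta_I$ and $v_k=w_k^{-1}$. Each block has at least two elements, so $v_o,v_{o'}\leq\delta/2$. Define $t_{oo'}=0$ and, for $k\in I\setminus\{o\}$ and $l\in J\setminus\{o'\}$,
\[ t_{ol}=\frac{v_ov_l}{\delta-v_{o'}},\qquad t_{ko'}=\frac{v_kv_{o'}}{\delta-v_o},\qquad t_{kl}=\frac{v_kv_l(\delta-v_o-v_{o'})}{(\delta-v_o)(\delta-v_{o'})}. \]
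This non-negative $I\times J$ matrix has row sums $v_k$ and column sums $v_l$.

\medskip
\textbf{The representation.} Let $H=\ell^2(I\times J\times\bn_0)$ and let $b_{kl}$ be the basis vector at $(k,l,0)$. We have $H=\bigoplus_{k\in I}H^k=\bigoplus_{l\in J}H_l$, where $H^k$ is obtained by fixing the first coordinate and $H_l$ by fixing the second. Put $H_{IJ}=H_{JI}=\bc$. Identifying operators $\bc\to H$ with vectors, let
\[ R_{lk}=(w_kt_{kl})^{1/2}b_{kl},\qquad R_{kl}=(w_lt_{kl})^{1/2}b_{kl},\qquad k\in I,\ l\in J. \]
Then
\[ x^k=\sum_{l\in J}e_l\ot R_{lk}\in\bc^J\ot H^k,\qquad x_l=\sum_{k\in I}e_k\ot R_{kl}\in\bc^I\ot H_l \]
are unit vectors of the form considered above.

Define $R$ on $\bc^J\ot H_{JJ}$ as the direct sum, over $k\in I$, of symmetric isometries onto $(\bc^J\ot H^k)\ominus\bc x^k$. Define it on $\bc^I\ot H_{II}$ in the same way, using the vectors $x_l$. Since $t_{oo'}=0$, we may use Lemma \ref{lem:vector} for $x^o$ and for $x_{o'}$. This also gives vectors $\zeta\in\bc^J\ot H^o$ and $\tilde\zeta\in\bc^I\ot H_{o'}$. On all other blocks let $R$ be the identity. Then $R$ is unitary and $R^\sharp=R$, so Proposition \ref{prop:reps} yields a representation.

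\medskip
\textbf{The cocycle.} Let $X$ have the entries
\[ X_{op}=(w_p/w_o)^{1/2}\tilde\zeta_p\quad(p\in I),\qquad X_{po'}=(w_o/w_{o'})^{1/2}\zeta_p\quad(p\in J), \]
and zeros elsewhere. By Lemma \ref{lem:vector}, \eqref{eq:C} holds when $k$ and $l$ lie in the same block. For $k\in I$ and $l\in J$ its two sides are
\[ \delta_{lo'}(w_o/w_{o'})^{1/2}\la x^k,\zeta\ra\qquad\text{and}\qquad\delta_{ko}(w_o/w_l)^{1/2}\la x_l,\tilde\zeta\ra, \]
and both equal $\delta_{ko}\delta_{lo'}(w_o/w_{o'})^{1/2}$.

For $k\in J$ and $l\in I$ the two sides are $\la R_{ok},X_{ol}\ra$ and $(w_k/w_{o'})\la R_{lo'},X_{ko'}\ra$. The first vanishes because $R_{ok}\in H_k$, $X_{ol}\in H_{o'}$ and $R_{oo'}=0$. The second vanishes because $R_{lo'}\in H^l$, $X_{ko'}\in H^o$ and $R_{oo'}=0$.

So $X$ defines a cocycle, and \eqref{eq:flux} gives $\Tr(\Delta(X)_JQ_J)=w_o>0$.
\end{proof}

One small case needs a separate construction.

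\begin{lem}\label{lem:five}
Let $I=\{1,2\}$ be a tracial block and $J=\{0\}$ a one-element block with $\delta_I=\delta_J$. Then every hermitian traceless matrix supported on $I$ belongs to $\cD_N$.
\end{lem}

\begin{proof}
Here $w_1=w_2=2w_0$. Let $H=\bc^4$ with orthonormal basis $h_0,\dots,h_3$, and let $s=2^{-1/2}$. Put $H_{II}=\bc^3$, $H_{IJ}=H_{JI}=\bc^2$ and $H_{JJ}=\{0\}$. On the three basis vectors of $H_{II}$ let $(R_{lk})_{l,k\in I}$ take the values
\[ s\begin{pmatrix}h_0&h_1\\h_1&-h_2\end{pmatrix},\qquad s\begin{pmatrix}h_1&h_2\\h_2&-h_3\end{pmatrix},\qquad\begin{pmatrix}h_3&0\\0&h_0\end{pmatrix}. \]
On the two basis vectors of $H_{IJ}$ let $(R_{01},R_{02})$ take the values $(h_0,-h_1)$ and $(h_2,h_3)$, and put $R_{k0}=sR_{0k}$. On other blocks let $R$ be the identity. By inspection $R$ is unitary and $R^\sharp=R$. The $(0,0)$-entry of $\beta_\rho(e_{00})$ is zero, so $H_G=\{0\}$.

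Define $X$, supported on these two blocks, by
\[ X_{11}=ih_0+h_1+h_2,\quad X_{12}=X_{21}=h_0+h_3,\quad X_{22}=0,\quad X_{00}=ih_0-h_1+2h_2. \]
Since $X=X^t$ and $R^\sharp=R$, equation \eqref{eq:C} is trivial for $k=l$, and the equations for $(k,l)$ and $(l,k)$ are equivalent. For $(k,l)=(1,2)$ both sides equal $(s,0,1)$. For $(1,0)$ both equal $(i,2)$, and for $(2,0)$ both equal $(1,0)$. Finally
\[ \Delta(X)_{12}=\la X_{11},X_{12}\ra-\la X_{21},X_{11}\ra=-2i. \]
So $\cD_N$ contains a non-zero traceless matrix supported on $I$. The orthonormal basis of $\bc^I$ was arbitrary, so $\cD_N$ contains all positive multiples of its unitary conjugates.
\end{proof}

\subsection{The classification}

\begin{tw}\label{thm:Aut}
Let $B$ be a finite-dimensional C$^*$-algebra with a faithful state $\varphi$. Then $\QG=\Aut^+(B,\varphi)$ satisfies $\cD_G=[\fg,\fg]_h$ and $\cD=\fd$. Moreover $\cD_N=\fd$, except when $\QG=SO(3)$, where $\cD_N=\{0\}$. Consequently:
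\begin{itemize}
\item[(i)] {\rm(GC)} holds if and only if each $Q_I$ has simple eigenvalues;
\item[(ii)] {\rm(LK)} holds if and only if {\rm(GC)} holds or $\QG=SO(3)$;
\item[(iii)] {\rm(NC)} holds if and only if $\QG=SO(3)$, or the blocks with $|I|>1$ are all non-tracial, have $|I|=2$, and have pairwise different $\delta_I$.
\end{itemize}
\end{tw}

\begin{proof}
\textbf{Gaussian cocycles.} Here $R$ is the identity, the solutions of \eqref{eq:C} form $\fg\ot H$, and \eqref{eq:comm} applies.

\medskip
\textbf{All cocycles.} Fix a block $I$, and a representation and a cocycle of the universal unitary quantum group with matrix $Q_I$. Extend $R$ by the identity, and $V$ by zero, on the other blocks. This gives a cocycle on $A$ with the same defect. By Theorem \ref{thm:U}, $\cD$ thus contains the subspace of $\fd$ on which all the numbers $s_I=\Tr(D_IQ_I)$ vanish.

For $D\in\fd$ we have $s_I=0$ when $I$ is tracial, and the $s_I$ with a given value of $\delta_I$ sum to zero. Every such family $(s_I)$ is a non-negative combination of those produced by Proposition \ref{prop:link}, which applies to both orders of each pair of blocks. Hence $\cD=\fd$.

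\medskip
\textbf{Purely non-Gaussian cocycles.} By \eqref{eq:absorb} and Lemma \ref{lem:classical} it suffices to show that $[\fg,\fg]_h\subset\cD_N$ unless $\QG=SO(3)$. As a convex cone, $[\fg,\fg]_h$ is generated by the matrices $e_{ll}-e_{kk}$, where $k\neq l$ lie in one block $I$ and $w_k=w_l$, taken in all orthonormal eigenbases of $Q_I$. Such a matrix is the defect of $X=e_{kl}$. This $X$ solves \eqref{eq:C} for every character whose matrix $R$ is the identity on the indices $k,l$. We look for such a character different from $\Cou$.

If some index other than $k,l$ lies in a block with more than one element, take $R$ diagonal with a single entry $-1$ at that index. Otherwise $I=\{k,l\}$ and all other blocks are singletons. If two singletons have the same weight, take the character which exchanges them. If a singleton $J$ has $\delta_J=\delta_I$, use Lemma \ref{lem:five} instead.

In the only remaining case the numbers $\delta_J$ are pairwise different. By Proposition \ref{prop:reps} every $\beta_\rho$, and hence $\beta$ itself, then preserves each block. So $\QG$ is the quantum automorphism group of $M_2(\bc)$ with its trace, which is $SO(3)$ \cite{Ban99}.

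\medskip
\textbf{Consequences.} These follow from Lemma \ref{lem:cones}. For (iii), the second step shows that $\fd=\{0\}$ exactly when two conditions hold: the space $\fd$ of Section \ref{sec:U} vanishes for each $Q_I$, and no two non-tracial blocks have the same $\delta_I$.
\end{proof}

\section{Further remarks}\label{sec:rem}

In each of the three families, $\fg$ is the complexified Lie algebra of the group of characters (modulo the centre of $B$ in the last case). This gives the uniform description of (GC) in the introduction. The proofs also show that whenever (LK) fails, it fails for a generating functional whose representation is finite-dimensional.

Knowing the cones, we can also treat free products, where the two exceptions disappear.

\begin{cor}
Let $\Pol(\QG)=\Pol(\QG_1)*\dots*\Pol(\QG_n)$, where $n\geq2$ and each $\QG_j$ is a non-trivial member of one of the three families. Then $\QG$ has {\rm(LK)} if and only if it has {\rm(GC)}, and this happens if and only if every $\QG_j$ has {\rm(GC)}. It has {\rm(NC)} if and only if every $\QG_j$ has both {\rm(GC)} and {\rm(NC)}.
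\end{cor}

\begin{proof}
By Subsection \ref{ss:T}, representations, cocycles and functionals can be prescribed independently on the factors. So the tuple of the defects of the restrictions is a defect map. With the obvious notation, $\cD_G=\bigoplus_j[\fg^{(j)},\fg^{(j)}]_h$ and $\cD=\bigoplus_j\fd^{(j)}$.

Let $\eta$ be a cocycle for a representation $\rho$ of the $j$-th factor. Choose a non-zero representation $\pi$ of another factor with zero Gaussian subspace, and a unit vector $v$ in its space. Let these two factors act by $\rho\ot1$ and $1\ot\pi$, and the others by the counit. The cocycle equal to $\eta\ot v$ on the $j$-th factor and to zero on the others is purely non-Gaussian. Hence $\cD_N=\cD$, and Lemma \ref{lem:cones} applies.
\end{proof}

For an arbitrary invertible $F$, the relations defining $O_F^+$ give a free product of members of the first two families \cite{Wa02}. The corollary therefore also covers the orthogonal quantum groups without the assumption $F\bar F=\pm I$.

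Finally, the authors of \cite{DFKS1} raise the question whether (LK) passes to quantum subgroups. It does not, and this already follows from known results. For generic $F\in GL_4(\bc)$ the quantum group $U_F^+$ has (LK). It contains the dual of every group with generators $\gamma_1,\dots,\gamma_4$, through $u\mapsto\diag(\gamma_1,\dots,\gamma_4)$. For the fundamental group of a closed oriented surface of genus two this dual fails (LK) by \cite[Section 4.1]{FGT}.

\end{document}
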